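\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\omega}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ARS}{\mathrm{OCA}_{\mathrm{ARS}}}
\newcommand{\ARSP}{\mathrm{OCA}^{+}_{\mathrm{ARS}}}
\newcommand{\OCAT}{\mathrm{OCA}_{\mathrm{T}}}
\newcommand{\SOCA}{\mathrm{SOCA}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newtheorem*{ab}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title[Open colorings, weak CH and gaps]{Open colorings, the weak continuum
hypothesis and destructible gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
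\subjclass[2020]{Primary: 03E35, 03E02; Secondary: 03E50, 03E65}
\keywords{open coloring axiom, semi-open coloring axiom, weak diamond,
preassignment of colors, destructible gap}

\begin{abstract}
We settle two problems on the strength of $\ARS$, the open coloring axiom of
Abraham, Rubin and Shelah. The first is whether it implies
$2^{\aleph_0}=2^{\aleph_1}$. It does not, even together with Todor\v cevi\'c's
axiom $\OCAT$.
\begin{ab}
$\ARS+\OCAT$ is consistent with $2^{\aleph_0}<2^{\aleph_1}$.
\end{ab}
Moore had obtained this consistency for $\OCAT$ and for one special case of
$\ARS$. The second problem is whether $\ARS$ implies the semi-open coloring axiom
$\SOCA$. This was the last undecided implication among the three axioms.
\begin{ab}
$\ARS$ is consistent with the existence of a destructible
$(\om_1,\om_1)$-gap. Hence $\ARS$ does not imply $\SOCA$.
\end{ab}
Both proofs rest on amalgamation lemmas, proved in Part I, for sets that avoid the
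closed independent sets of a countable model.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem has no direct analogue at $\aleph_1$: by a classical example of
Sierpi\'nski, two colors suffice to prevent an uncountable homogeneous set. An
analogue becomes consistent, however, when the colors are required to respect a
separable metric topology.

An \emph{open graph} on a space $X$ is a symmetric open subset of $X^2$ that misses
the diagonal. A set is a \emph{clique} if any two of its points are adjacent and
\emph{independent} if no two are. In the following axioms $X$ ranges over
separable metrizable spaces. The first two are due to Abraham, Rubin and Shelah
\cite{ARS}, the third to Todor\v cevi\'c \cite{To}.

\begin{itemize}
\item[$\ARS$:] If $|X|=\aleph_1$ and every pair of distinct points of $X$ belongs
to one of the open graphs $G_0,\dots,G_{m-1}$, then $X$ is a countable union of
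\emph{homogeneous} sets, that is, sets which are cliques of some $G_i$.
\item[$\SOCA$:] An open graph on an uncountable $X$ has an uncountable clique or an
uncountable independent set.
\item[$\OCAT$:] An open graph on $X$ has an uncountable clique, unless $X$ is a
countable union of independent sets.
\end{itemize}

Much of the work on these axioms concerns cardinal arithmetic. Moore \cite{M02}
proved that $\ARS$ and $\OCAT$ together imply $2^{\aleph_0}=\aleph_2$, while Gilton
and Neeman \cite{GN} showed that $\ARS$ alone allows $2^{\aleph_0}=\aleph_3$. The
closely related axiom of Baumgartner on $\aleph_1$-dense sets of reals refutes the
\emph{weak continuum hypothesis} $2^{\aleph_0}<2^{\aleph_1}$ \cite{ARS}. In
contrast, Moore \cite{M03} proved that the weak continuum hypothesis is consistent
with $\OCAT$. He also proved it consistent with one special case of $\ARS$, namely
that every injective real function of size $\aleph_1$ is a countable union of
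monotone functions. By a result of Todor\v cevi\'c reported in \cite{M03}, this
special case is equivalent to $\ARS$ if $\mathfrak p>\aleph_1$. But
$\mathfrak p>\aleph_1$ already implies $2^{\aleph_0}=2^{\aleph_1}$, and to our
knowledge the problem for $\ARS$ itself has remained open.

A second line of work compares the axioms with each other. Clearly $\OCAT$ implies
$\SOCA$. It follows from \cite{ARS,To} that $\SOCA$ does not imply $\ARS$ and that
$\SOCA+\ARS$ does not imply $\OCAT$. Moore \cite{M21} showed that $\OCAT$ does not
imply $\ARS$, and Notaro \cite{No} recently showed that adding Martin's Axiom does
not help. One implication is left. Whether $\ARS$ implies $\SOCA$ is asked in
Ongay-Valverde's survey \cite[Section~1]{OV} of problems arising from his
discussions with Kunen.

\subsection{The results}
We solve the first problem for a stronger axiom, in which the graphs need not cover
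all pairs.

\begin{itemize}
\item[$\ARSP$:] If $|X|\le\aleph_1$ and $G_0,\dots,G_{m-1}$ are open graphs on $X$,
then either $X$ has an uncountable subset that is independent in $\bigcup_iG_i$, or
$X$ is a countable union of homogeneous sets.
\end{itemize}

\begin{thm}\label{A}
Assume \textup{CH}. There is a proper $\aleph_2$-c.c.\ forcing which forces
$$\ARSP+\OCAT+2^{\aleph_0}=\aleph_2$$
and does not change $2^\kappa$ for any $\kappa\ge\aleph_1$.
\end{thm}

CH is consistent with arbitrarily large values of $2^{\aleph_1}$. So $\ARS+\OCAT$
is consistent with the weak continuum hypothesis, and hence with the weak diamond of
Devlin and Shelah \cite{DS}. In particular, it does not imply that there is an
uncountable Q-set.

\begin{thm}\label{B}
If \textup{ZFC} is consistent, then so is \textup{ZFC} together with the following:
\begin{enumerate}
\item $\ARS$ holds, and so does $\mathrm{MA}_{\aleph_1}$ for Knaster posets;
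\item there is an $(\om_1,\om_1)$-gap that is separated in a c.c.c.\ extension;
\item $\SOCA$ fails.
\end{enumerate}
\end{thm}

Since $\ARS$ implies the restriction of $\SOCA$ to clopen graphs, that restriction is
strictly weaker than $\SOCA$. This answers a further question from
\cite[Section~2]{OV}. Diagram~1 shows whether the axiom in a row implies the
statement in a column.

\begin{figure}[h]
$$
\begin{array}{c|cccc}
 &\SOCA&\ARS&\OCAT&2^{\aleph_0}=2^{\aleph_1}\\ \hline
\SOCA& &\text{no \cite{ARS}}&\text{no \cite{ARS,To}}&\text{no \cite{M03}}\\
\ARS&\text{no (Theorem \ref{B})}& &\text{no \cite{ARS,To}}&\text{no (Theorem \ref{A})}\\
\OCAT&\text{yes}&\text{no \cite{M21}}& &\text{no \cite{M03}}
\end{array}
$$
\begin{center}Diagram 1\end{center}
\end{figure}

The difficulty in Theorem \ref{A}, as in \cite{M03}, is that $2^{\aleph_1}$ instances
have to be treated in $\om_2$ steps. Given an open graph, we add a single countable
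union of cliques that covers \emph{all} cliques of the ground model. The main point is
that this can be done without collapsing $2^{\aleph_1}$. For Theorem \ref{B} we show
that an instance of $\ARS$ can be forced over a model of CH while any given poset of
size $\aleph_1$ with c.c.c.\ finite powers stays c.c.c.

Several ingredients are not ours. Deciding in advance which color each point will
receive is the method of \emph{preassigning colors} from \cite{AS,ARS}. Choosing
points outside the closed independent sets of a countable model goes back to
\cite{ARS,To}. Preassignments that must work in several mutually generic extensions
at once appear in \cite{GN}.

\subsubsection{Structure of the paper}
Part I contains the combinatorics of open graphs and uses no forcing. In Part II,
Section \ref{decomp} treats the c.c.c.\ posets common to both proofs. Sections
\ref{wch} and \ref{soca} prove Theorems \ref{A} and \ref{B}, and can be read in
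either order. Apart from standard facts on iterations \cite{Ab,Sh} and Hausdorff's
gap, the only result we quote is Shelah's Theorem \ref{pic}.

\bigbreak
\begin{center}\Large{\sc Part I: Results in ZFC}\end{center}

\section{Free sets in open graphs}

\subsection{Basic definitions and preliminary facts}

\subsubsection{Graphs and their powers}
It is enough to prove the axioms for $X\su2^\om$ and graphs that are traces of open
graphs on $2^\om$. Indeed, let $\{B_n:n\in\om\}$ be a base of $X$. The map
$x\mapsto\{n:x\in B_n\}$ is an injection of $X$ into $2^\om$ with continuous inverse,
so it carries open graphs to relatively open graphs. The same reduction applies to
all second countable Hausdorff spaces.

From now on $C$ is $2^\om$ or $2^\om\times m$ for some finite $m$, and $G$ is an open
graph on $C$. Tuples $x,y\in C^n$ are \emph{adjacent} if $(x(s),y(s))\in G$ for all
$s<n$. A set $F\su C^n$ is \emph{independent} if there are no adjacent $x,y\in F$.
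We allow $n=0$. The empty tuple is adjacent to itself, so the only independent subset
of $C^0$ is $\emptyset$. Adjacency is an open relation, so the closure of an
independent set is independent. For $F\su C^j\times C^k$ we write
$F_x=\{z:(x,z)\in F\}$ and $F[X]=\bigcup_{x\in X}F_x$.

\subsubsection{Models}
A \emph{model} is a countable elementary submodel of $H(\om_1)$. A \emph{large model}
is a countable elementary submodel $N$ of $H(\theta)$, for a sufficiently large
regular $\theta$. In that case $N^-:=N\cap H(\om_1)$ is a model.

A closed set is coded by the collection of basic clopen sets that miss it. We say
that it is \emph{in} a model if its code is. Independence of a closed set says that
certain pairs of basic sets do not both meet it. It is therefore absolute when closed
sets and open graphs are reinterpreted from their codes in a forcing extension.

\begin{defn}
\begin{enumerate}
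\item Let $M$ be a model. A set $Z\su C$ is \emph{$M$-free} if $Z^n\cap F=\emptyset$
whenever $n\ge1$ and $F\su C^n$ is a closed independent set in $M$.
\item A set $Y\su C$ is \emph{good} if for all $n\ge1$, every uncountable subset of
$Y^n$ whose members have pairwise disjoint ranges contains two adjacent tuples.
\end{enumerate}
\end{defn}

Cliques are good. An $M$-free set is disjoint from $M$, since singletons are
independent. A set is $M$-free iff all its finite subsets are, and an $M'$-free set is
$M$-free whenever $M\su M'$.

\begin{fact}\label{basic}
\begin{enumerate}
\item[a)] For $k\ge1$ and $z\in C^k$, the set $\ran z$ is $M$-free iff $z$ belongs to
no closed independent subset of $C^k$ in $M$.
\item[b)] $Y$ is good iff for all $n\ge1$ and every closed independent $F\su C^n$
there is a countable $b$ with $F\cap(Y\sm b)^n=\emptyset$.
\item[c)] If $Y$ is good and $N$ is a large model containing $G$ and $Y$, then
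$Y\sm N$ is $N^-$-free.
\end{enumerate}
\end{fact}

\begin{proof}
a) Every tuple from $\ran z$ has the form $z\circ\pi$ with $\pi:n\to k$. If
$F\su C^n$ is a closed independent set in $M$, then so is
$\{x\in C^k:x\circ\pi\in F\}$.

b) If $Y$ is good, a maximal family of tuples in $F\cap Y^n$ with pairwise disjoint
ranges is countable, and we let $b$ be the union of these ranges. If $Y$ is not good,
the closure of a counterexample is an $F$ for which there is no such $b$.

c) For $F$ in $N^-$, the set $b$ can be found in $N$, and then $b\su N$.
\end{proof}

\subsection{Amalgamating free sets}

\begin{lemma}\label{sections}
Let $j\ge1$, $k\ge0$, and let $F\su C^j\times C^k$ be closed and independent. Then
$$B(F):=\{x\in C^j:F_x\text{ is not independent}\}$$
is a countable union of closed independent sets, each of which is in every model that
$F$ is in.
\end{lemma}

\begin{proof}
For basic clopen $U,U'\su C^k$ such that every member of $U$ is adjacent to every
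member of $U'$, let $B_{U,U'}$ be the set of all $x$ such that $F_x$ meets both $U$
and $U'$. These sets cover $B(F)$ exactly. They are closed by compactness, and they
are definable from $F$, $U$ and $U'$. Suppose $x,x'\in B_{U,U'}$ were adjacent. Pick
$u\in F_x\cap U$ and $u'\in F_{x'}\cap U'$. Then $(x,u)$ and $(x',u')$ are adjacent
members of $F$, a contradiction.
\end{proof}

\begin{lemma}\label{amalg}
Let $M\su M'$ be models. If $Z\su M'$ is $M$-free and $Z'$ is $M'$-free, then
$Z\cup Z'$ is $M$-free.
\end{lemma}

\begin{proof}
Otherwise, after permuting coordinates, there are a closed independent $F$ in $M$ and
$(x,z)\in F$ with $x\in Z^j$ and $z\in(Z')^k$. Both $Z$ and $Z'$ are $M$-free, so
$j,k\ge1$. The closed set $F_x$ is in $M'$ and contains $z$, so it is not independent.
Thus $x\in B(F)$. By Lemma \ref{sections} this contradicts the $M$-freeness of $Z$.
\end{proof}

\subsection{Giving colors to free sets}
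Let $G_0,\dots,G_{m-1}$ be open graphs on $2^\om$ and let $G$ be their union. Their
\emph{sum} is the open graph $H$ on $2^\om\times m$ in which $(x,i)$ and $(y,i')$ are
adjacent iff $i=i'$ and $(x,y)\in G_i$. We regard a function $g:Z\to m$ as a subset
of $2^\om\times m$. Freeness and goodness will refer to $G$ for subsets of $2^\om$
and to $H$ for such functions.

\begin{lemma}\label{colors}
If $Z\su2^\om$ is finite and $M$-free, then some $e:Z\to m$ is $M$-free.
\end{lemma}

\begin{proof}
Let $z\in(2^\om)^n$ list $Z$ without repetitions. We may assume $n\ge1$. For
$x\in(2^\om)^n$ and $\varepsilon\in m^n$ put
$x^\varepsilon=((x(s),\varepsilon(s)):s<n)$. If the lemma fails, then by Fact
\ref{basic}\,a) each $z^\varepsilon$ belongs to a closed $H$-independent set
$F^\varepsilon$ in $M$. The closed set
$$F=\{x\in(2^\om)^n:x^\varepsilon\in F^\varepsilon\text{ for all }\varepsilon\in m^n\}$$
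is in $M$ and contains $z$. So it contains two $G$-adjacent tuples $x,y$. Choose
$\varepsilon$ with $(x(s),y(s))\in G_{\varepsilon(s)}$ for all $s<n$. Then
$x^\varepsilon$ and $y^\varepsilon$ are $H$-adjacent members of $F^\varepsilon$, a
contradiction.
\end{proof}

\subsection{Tame sets}
In Lemma \ref{amalg} one of the two sets lies inside a model over which the other is
free. For the following sets no such separation is needed.

\begin{defn}
A set $X\su C$ is \emph{tame} if for all $k\ge0$ and every closed independent
$F\su C\times C^k$ there is a countable $a$ such that $F[X\sm a]$ is a countable union
of independent sets.
\end{defn}

The tame sets are closed under subsets and countable unions, and every countable set
is tame.

\begin{lemma}\label{tame}
Let $N$ be a large model containing $G$ and a tame set $X$. If $Z$ is any $N^-$-free
set, then $Z\cup(X\sm N)$ is $N^-$-free.
\end{lemma}

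\begin{proof}
We show by induction on $j$, for all $k\ge0$, that no closed independent
$F\su C^j\times C^k$ in $N^-$ meets $(X\sm N)^j\times Z^k$. For $j=0$ this is the
assumption on $Z$, or is trivial if also $k=0$.

Let $j\ge1$ and suppose $(x,w)\in F$, where $x\in X\sm N$ and
$w\in(X\sm N)^{j-1}\times Z^k$. By elementarity, $N$ contains a countable set $a$ and
a sequence $(F^l)_{l\in\om}$ of closed independent subsets of $C^{j-1+k}$ that covers
$F[X\sm a]$. Since $a\su N$, we have $x\notin a$, so $w\in F^l$ for some $l$. But
$F^l$ is in $N^-$, contrary to the induction hypothesis.
\end{proof}

The next lemma will let us dispose of the sets that are not tame.

\begin{lemma}\label{wild}
Suppose $X\su C$ is not tame. Then $X$ has an uncountable independent subset, or there
are $k\ge1$, a set $E\su C^k$ and a map $\varphi:E\to X$ such that
\begin{enumerate}
\item $E$ is not a countable union of independent sets, and
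\item if $z,z'\in E$ are adjacent, then $\varphi(z)$ and $\varphi(z')$ are distinct
and not adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\su C\times C^k$ witness that $X$ is not tame, and let $a=X\cap B(F)$. If $a$ is
uncountable, Lemma \ref{sections} gives an uncountable independent subset of $X$.
Otherwise $E=F[X\sm a]$ satisfies (1). Here $k\ge1$, since for $k=0$ the set $E$ would
be empty. For $z\in E$ choose $\varphi(z)\in X\sm a$ with $(\varphi(z),z)\in F$. Let
$z,z'\in E$ be adjacent. Then $\varphi(z)\ne\varphi(z')$ because $F_{\varphi(z)}$ is
independent, and $\varphi(z),\varphi(z')$ are not adjacent because $F$ is independent.
\end{proof}

\bigbreak
\begin{center}\Large{\sc Part II: Independence results}\end{center}

Stronger conditions are smaller, and $K$ denotes a generic filter. For an iteration
$(\bP_\alpha)$ we write $V_\alpha$ for the extension by $\bP_\alpha$.

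\section{Decomposing good sets}\label{decomp}

\subsection{The decomposition forcing}
For $Y\su C$ let $\bQ(Y,G)$ consist of all finite partial functions from $Y$ to $\om$
whose fibers are cliques, ordered by reverse inclusion. Any point can be added to the
domain of a condition, with a new value. So $\bQ(Y,G)$ forces $Y$ to be a countable
union of cliques. The following lemma is a rectangular form of the usual chain
condition argument.

\begin{lemma}\label{ccc}
Let $Y$ be good and let $q_\nu\in\bQ(Y,G)$ for $\nu<\om_1$. There are uncountable
$I,J\su\om_1$ such that $q_\nu$ and $q_\mu$ are compatible for all $\nu\in I$ and
$\mu\in J$. In particular, $\bQ(Y,G)$ is c.c.c.
\end{lemma}

\begin{proof}
Thin out the sequence so that the domains form a $\Delta$-system and the conditions
agree on the root. Let $t_\nu\in Y^n$ list the rest of the domain of $q_\nu$. We may
assume that $n$ and the values $q_\nu(t_\nu(s))$ do not depend on $\nu$, and that
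$n\ge1$, the case $n=0$ being trivial. We may also assume that there are basic open
sets $U_s$ with $t_\nu(s)\in U_s$ for all $\nu$, such that $U_s\times U_{s'}\su G$
whenever $s\ne s'$ carry the same value. Now $q_\nu\cup q_\mu$ is a condition whenever
$t_\nu$ and $t_\mu$ are adjacent.

After discarding countably many indices, every neighborhood of each $t_\nu$ contains
uncountably many $t_\mu$. Since $Y$ is good, two of the remaining tuples are adjacent.
Choose neighborhoods $U,U'$ of these two such that every member of $U$ is adjacent to
every member of $U'$. Put $I=\{\nu:t_\nu\in U\}$ and $J=\{\mu:t_\mu\in U'\}$.
\end{proof}

\subsection{Preassigning colors}
Let $G_0,\dots,G_{m-1}$ be open graphs on $2^\om$ with union $G$ and sum $H$. If
$g:Y\to m$ is good, then $\bQ(g,H)$ is c.c.c.\ and forces $Y$ to be a countable union
of homogeneous sets. The next lemma provides such a $g$. In Section \ref{wch} it is
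used with the trivial forcing as $\bS$.

\begin{lemma}\label{preassign}
Assume \textup{CH}. Let $Y\su2^\om$, and let $\bS$ be a poset of size at most
$\aleph_1$ such that every finite power of $\bS$ is c.c.c.\ and forces that $Y$ is
good. Then there is $g:Y\to m$ such that $\bS$ forces that $g$ is good.
\end{lemma}

\begin{proof}
There are only $\aleph_1$ nice $\bS$-names for reals. Choose a continuous increasing
chain $(N_\xi)_{\xi<\om_1}$ of large models containing $\bS$, $Y$ and the $G_i$, whose
union contains all reals and all these names. If $K$ is generic for $\bS$, then
$M_\xi:=N_\xi[K]^-$ is a model in the sense of $V[K]$. By the c.c.c., $M_\xi$ contains
the same ground model reals as $N_\xi$. Every closed set of $V[K]$ is in some $M_\xi$.

\begin{claim}
For every $\xi$ and every finite $Z\su Y\sm N_\xi$ there is $e:Z\to m$ such that every
condition of $\bS$ forces $e$ to be $M_\xi$-free.
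\end{claim}

Suppose not. For each $e:Z\to m$ choose $s_e\in\bS$ forcing that $e$ is not
$M_\xi$-free. Let $\bar K=(K_e)_e$ be generic for the corresponding finite power of
$\bS$, with $s_e\in K_e$, and put $M=N_\xi[\bar K]^-$. This power is c.c.c.\ and belongs
to $N_\xi$, so $Z$ is disjoint from $N_\xi[\bar K]$. Since $Y$ is good in $V[\bar K]$,
Fact \ref{basic}\,c) shows that $Z$ is $M$-free there. By Lemma \ref{colors} some
$e:Z\to m$ is $M$-free. However, a tuple from $e$ belongs to a closed independent set
coded in $N_\xi[K_e]$. That code lies in $M$ and still describes an independent set.
This contradiction proves the claim.

Let $Y_\xi=Y\cap(N_{\xi+1}\sm N_\xi)$. By the claim and the compactness of
$m^{Y_\xi}$, there is $g_\xi:Y_\xi\to m$ all of whose finite restrictions are forced to
be $M_\xi$-free. Thus $g_\xi$ is forced to be $M_\xi$-free. Let $g:Y\to m$ extend all
the $g_\xi$.

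Work in $V[K]$. We have $g_\xi\su M_{\xi+1}$. Hence Lemma \ref{amalg} and induction on
$r$ show that $g_{\xi_1}\cup\dots\cup g_{\xi_r}$ is $M_{\xi_1}$-free whenever
$\xi_1<\dots<\xi_r$. It follows that $g\sm M_\xi=\bigcup_{\eta\ge\xi}g_\eta$ is
$M_\xi$-free for every $\xi$. By Fact \ref{basic}\,b), $g$ is good.
\end{proof}

\section{Consistency of $\ARS+\OCAT+2^{\aleph_0}<2^{\aleph_1}$}\label{wch}

\subsection{Covering all tame sets at once}
Fix an open graph $G$ on $2^\om$.

\begin{defn}
The forcing $\bA_G$ consists of all pairs $(c,W)$ such that $c$ is a countable set of
models, $W\su2^\om$ is tame, and $W\sm M$ is $M$-free for every $M\in c$. We put
$(c',W')\le(c,W)$ if $c'\supseteq c$ and $W'\supseteq W$.
\end{defn}

We regard $G$ as part of each condition, so that $G$ is definable from $\bA_G$. The
coordinatewise union of a decreasing $\om$-sequence of conditions is a condition,
because tame sets are closed under countable unions and freeness has finite character.
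So $\bA_G$ is $\sigma$-closed.

\begin{lemma}\label{extend}
Let $(c,W)\in\bA_G$ and let $M\supseteq\bigcup c$ be a model. Suppose that
$W'\supseteq W$ is tame, $W'\cap M=W\cap M$, and $W'\sm M$ is $M$-free. Then
$(c\cup\{M\},W')$ is a condition below $(c,W)$.
\end{lemma}

\begin{proof}
Let $L\in c$. Then $W'\sm L$ is the union of the $L$-free set $(W\cap M)\sm L\su M$ and
the $M$-free set $W'\sm M$. Apply Lemma \ref{amalg}.
\end{proof}

\begin{lemma}\label{generic}
Let $K$ be generic for $\bA_G$ and let $Y=\bigcup\{W:(c,W)\in K\}$. In $V[K]$:
\begin{enumerate}
\item[a)] $X\sm Y$ is countable for every $X$ that is tame in $V$.
\item[b)] Suppose that in $V$ the set $E\su(2^\om)^k$, $k\ge1$, is not a countable
union of independent sets. Then $E\cap Y^k$ contains uncountably many tuples with
pairwise disjoint ranges.
\item[c)] $Y$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=(c,W)$ be a condition, let $N$ be a large model containing $p$ and $G$, and put
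$M=N^-$. Then $\bigcup c\su M$.

a) We may choose $N$ with $X\in N$. By Lemma \ref{tame}, $(W\cup X)\sm N$ is $M$-free.
By Lemma \ref{extend}, $(c\cup\{M\},W\cup(X\sm N))$ is a condition below $p$.

b) Given a countable $b\su2^\om$, choose $N$ with $b\in N$. Some $z\in E$ avoids all
closed independent sets in $M$. By Fact \ref{basic}\,a), $\ran z$ is $M$-free, and so
it is disjoint from $M\supseteq b$. By Lemmas \ref{tame} and \ref{extend},
$(c\cup\{M\},W\cup\ran z)$ is a condition below $p$. No countable sets of reals are
added. So in $V[K]$ every countable set is disjoint from the range of some tuple in
$E\cap Y^k$.

c) A closed independent set $F$ of $V[K]$ is coded in $V$. We may choose $N$ so that
$F$ is in $M$, and as in a), $(c\cup\{M\},W)$ is a condition below $p$. By density
some condition in $K$ has, in its first coordinate, a model $M$ that $F$ is in. Since
$K$ is directed, $Y\sm M$ is $M$-free. Now use Fact \ref{basic}\,b).
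\end{proof}

\subsection{Preserving cardinals}
We use Shelah's \emph{$\aleph_2$-properness isomorphism condition}
($\aleph_2$-p.i.c.). Suppose $N_0,N_1$ are large models containing a poset $\bP$, and
$h:N_0\to N_1$ is an isomorphism that is the identity on $N_0\cap N_1$. Consider the
statement
\begin{itemize}
\item[$(*)$] for every $p\in\bP\cap N_0$ there is an $(N_0,\bP)$-generic condition
$q\le p,h(p)$ which forces $r\in K\leftrightarrow h(r)\in K$ for all
$r\in\bP\cap N_0$.
\end{itemize}
A proper poset has the $\aleph_2$-p.i.c.\ if $(*)$ holds for all such $N_0,N_1,h$ for
which $N_0\cap\om_2$ and $N_1\cap\om_2$ consist of a common initial segment followed by
two nonempty tails, the first below the second. We will not need this last
restriction.

\begin{thm}[Shelah {\cite[Chapter VIII, \S2]{Sh}}; see also \cite{Ab}]\label{pic}
Assume \textup{CH}. Every proper poset of size at most $\aleph_1$ has the
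$\aleph_2$-p.i.c. A countable support iteration of length $\delta\le\om_2$ of posets
with the $\aleph_2$-p.i.c.\ is proper and $\aleph_2$-c.c., and it preserves
\textup{CH} if $\delta<\om_2$.
\end{thm}

\begin{lemma}\label{Apic}
$\bA_G$ has the $\aleph_2$-p.i.c.
\end{lemma}

\begin{proof}
Let $N_0,N_1,h,p$ be as in $(*)$. Then $h(G)=G$. By $\in$-induction $h$ fixes every
member of $N_0^-$, and $N_0^-=N_1^-=:M$. Choose a decreasing sequence of conditions
$p_n=(c_n,W_n)\in N_0$ below $p$ that meets every dense open set in $N_0$. Then
$h(p_n)=(c_n,h(W_n))$. The set $h(W_n)$ is tame, and $h(W_n)\cap M=W_n\cap M$. Put
$$c=\bigcup_nc_n,\qquad W=\bigcup_nW_n,\qquad W'=W\cup\bigcup_nh(W_n).$$

We apply Lemma \ref{tame} twice. In $N_0$, with $Z=\emptyset$, it shows that
$W_n\sm M$ is $M$-free. In $N_1$, with $Z=W_n\sm M$ and $X=h(W_n)$, it then shows that
$(W_n\cup h(W_n))\sm M$ is $M$-free. These sets increase with $n$, so $W'\sm M$ is
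$M$-free. Also, $W'$ is tame and $W'\cap M=W\cap M$. By Lemma \ref{extend}, applied to
$(c,W)$, the pair $q=(c\cup\{M\},W')$ is a condition.

This $q$ lies below all $p_n$ and all $h(p_n)$, so it is $N_0$-generic. For each
$r\in\bA_G\cap N_0$ some $p_n$ is either below $r$ or incompatible with $r$, and
$h(p_n)$ is related to $h(r)$ in the same way. So $q$ is as required in $(*)$.
\end{proof}

\subsection{A single step}

\begin{lemma}\label{step}
Assume \textup{CH}, and let $G_0,\dots,G_{m-1}$ be open graphs on $2^\om$ with union
$G$. There is an $\bA_G$-name $\dot\bQ$ for a c.c.c.\ poset of size at most $\aleph_1$
such that the following hold after forcing with $\bA_G*\dot\bQ$.
\begin{enumerate}
\item[a)] If $k\ge1$ and, in $V$, the set $E\su(2^\om)^k$ is not a countable union of
independent sets, then $E$ contains uncountably many pairwise adjacent tuples.
\item[b)] Every $X\su2^\om$ from $V$ has an uncountable independent subset or is a
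countable union of homogeneous sets.
\end{enumerate}
\end{lemma}

\begin{proof}
After forcing with $\bA_G$, CH holds and the generic set $Y$ is good. Take a good
$g:Y\to m$ from Lemma \ref{preassign} and let $\bQ=\bQ(g,H)$, where $H$ is the sum of
the $G_i$. In the extension by $\bQ$ we have $Y=\bigcup_nY_n$ with each $Y_n$
homogeneous, and hence a clique of $G$.

a) Uncountably many of the tuples given by Lemma \ref{generic}\,b) lie in a single
product $Y_{n_0}\times\dots\times Y_{n_{k-1}}$. Their ranges are disjoint, so they are
pairwise adjacent.

b) If $X$ is tame in $V$, it is covered by the $Y_n$ and countably many singletons.
Otherwise apply Lemma \ref{wild} in $V$. In its first case we are done. In its second
case, a) gives an uncountable set of pairwise adjacent members of $E$, and $\varphi$
maps this set onto an uncountable independent subset of $X$.
\end{proof}

\subsection{Iteration}

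\begin{proof}[Proof of Theorem \ref{A}]
Partition $\{\alpha<\om_2:\operatorname{cf}\alpha=\om_1\}$ into stationary sets
$S_{\beta,\iota}$, for $\beta<\om_2$ and $\iota<\om_1$. We define a countable support
iteration $(\bP_\alpha)_{\alpha\le\om_2}$ of posets with the $\aleph_2$-p.i.c. By
Theorem \ref{pic}, CH holds in $V_\beta$ for all $\beta<\om_2$. Once $\bP_\beta$ is
defined, fix a name for an enumeration, of length $\om_1$, of all finite lists of
(codes for) open graphs on $2^\om$ in $V_\beta$. If $\alpha\in S_{\beta,\iota}$ and
$\alpha\ge\beta$, then at stages $\alpha$ and $\alpha+1$ we force with the two posets
of Lemma \ref{step} for the $\iota$-th of these lists. We say that the list is
\emph{treated at $\alpha$}. All other iterands are trivial. By Lemma \ref{Apic} and
Theorem \ref{pic}, all iterands have the $\aleph_2$-p.i.c.

So $\bP_{\om_2}$ is proper and $\aleph_2$-c.c. It preserves cardinals, and stationary
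subsets of $\om_2$ remain stationary. Every set of at most $\aleph_1$ reals in the
final model lies in some $V_\beta$ with $\beta<\om_2$. In particular
$2^{\aleph_0}\le\aleph_2$ there, and every finite list of open graphs is treated at
stationarily many $\alpha$ of cofinality $\om_1$. Recall also that no new reals appear
at limit stages of uncountable cofinality.

\smallskip
\emph{The axiom $\ARSP$.} Given $X\su2^\om$ of size at most $\aleph_1$ and a list of
open graphs, choose $\alpha$ such that $X\in V_\alpha$ and the list is treated at
$\alpha$. One of the alternatives of Lemma \ref{step}\,b) holds in $V_{\alpha+2}$, and
both persist to the final model.

\smallskip
\emph{The axiom $\OCAT$.} In the final model let $G$ be an open graph on $2^\om$, and
let $X\su2^\om$ be a set that is not a countable union of independent sets. We find
two clubs in $\om_2$.

First fix a name $\dot X$ for $X$. For each $\beta<\om_2$ fix $\aleph_1$ many
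$\bP_\beta$-names that list the reals of $V_\beta$. For each such name $\dot r$ fix a
maximal antichain deciding ``$\dot r\in\dot X$''. By the $\aleph_2$-c.c., all the
antichains associated with $\beta$ are contained in $\bP_{f(\beta)}$ for some
$f(\beta)<\om_2$. If $\alpha$ has cofinality $\om_1$ and is closed under $f$, then
$X\cap V_\alpha=\bigcup_{\beta<\alpha}(X\cap V_\beta)$ can be read off from these
antichains and the generic filter on $\bP_\alpha$. So $X\cap V_\alpha\in V_\alpha$.

Second, $V_\beta$ contains only $\aleph_1$ codes for $\om$-sequences of closed
independent sets. For each of them pick a point of $X$ that the sequence does not
cover, and choose $f'(\beta)<\om_2$ such that all these points are in
$V_{f'(\beta)}$.

Now let $\alpha$ be an ordinal of cofinality $\om_1$, closed under $f$ and $f'$, at
which the one-element list $(G)$ is treated. Every $\om$-sequence of closed independent
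sets in $V_\alpha$ is coded in an earlier $V_\beta$, and so it fails to cover
$X\cap V_\alpha$. By Lemma \ref{step}\,a) with $k=1$, the set $X$ contains an
uncountable clique.

\smallskip
\emph{Cardinal arithmetic.} Since $\OCAT$ refutes CH, $2^{\aleph_0}=\aleph_2$ in the
final model. Let $\lambda=(2^{\aleph_1})^V$, so that $\lambda^{\aleph_1}=\lambda$.
Conditions in each iterand are coded by subsets of $\om_1$. An $\aleph_2$-c.c.\ poset
of size $\lambda$ has only $\lambda$ nice names for such subsets. By induction, each
$\bP_\alpha$ with $\alpha\le\om_2$ therefore has a dense subset of size at most
$\lambda$. For $\kappa\ge\aleph_1$ this leaves at most
$(\lambda^{\aleph_1})^\kappa=2^\kappa$ nice names for subsets of $\kappa$. So
$2^\kappa$ is unchanged.
\end{proof}

\section{Consistency of $\ARS+\neg\,\SOCA$}\label{soca}

\subsection{A gap with a productive destroying forcing}
A \emph{pregap} is a sequence $(a_\alpha,b_\alpha)_{\alpha<\om_1}$ of pairs of disjoint
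subsets of $\om$ that is $\su^*$-increasing in both coordinates. Then every
$a_\alpha\cap b_\beta$ is finite. The pregap is \emph{separated} by $d\su\om$ if
$a_\alpha\sm d$ and $b_\alpha\cap d$ are finite for all $\alpha$. It is a \emph{gap} if
no set separates it. Call $I\su\om_1$ \emph{coherent} if
$a_\alpha\cap b_\beta=\emptyset$ for all $\alpha,\beta\in I$. The following is well
known.

\begin{fact}\label{gap}
For a pregap the following are equivalent.
\begin{enumerate}
\item It is separated.
\item There is an uncountable coherent set.
\item There are $l\in\om$ and uncountable $I,J\su\om_1$ with
$a_\alpha\cap b_\beta\su l$ for all $\alpha\in I$ and $\beta\in J$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $d$ separate. There are $l$ and an uncountable $I$ such that for $\alpha\in I$ we
have $a_\alpha\sm d\su l$ and $b_\alpha\cap d\su l$, and the pair
$(a_\alpha\cap l,b_\alpha\cap l)$ does not depend on $\alpha$. This $I$ is coherent.
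Clearly (2) implies (3). Under (3), the set $\bigcup_{\alpha\in I}a_\alpha$ separates.
\end{proof}

Let $\bR$ be the poset of finite coherent sets, ordered by reverse inclusion. The
construction in the next lemma is Todor\v cevi\'c's (see \cite{TF}). We give the proof
because we need all finite powers of $\bR$.

\begin{lemma}\label{cohen}
After adding a Cohen real there is a gap for which all finite powers of $\bR$ are c.c.c.
\end{lemma}

\begin{proof}
Let $(A_\alpha,B_\alpha)_{\alpha<\om_1}$ be a gap in the ground model and let
$u\su\om$ be Cohen generic. Put $a_\alpha=A_\alpha\cap u$ and $b_\alpha=B_\alpha\cap u$.
This defines a pregap.

Suppose there is an uncountable coherent set. Then a single Cohen condition $s\in2^l$
forces an uncountable ground model set $I$ to be coherent. For $\alpha,\beta\in I$ we
have $A_\alpha\cap B_\beta\su l$, since otherwise an extension of $s$ would put a point
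of this intersection into $u$. This contradicts Fact \ref{gap} in the ground model. So
we have a gap.

Suppose $\bR^n$ has an uncountable antichain. Then a single $s\in2^l$ forces an
uncountable ground model set $D$ to be an antichain of $\bR^n$. For finite $p\su\om_1$
write $A(p)=\bigcup_{\alpha\in p}A_\alpha$ and $B(p)=\bigcup_{\alpha\in p}B_\alpha$.
Choose distinct $(p_i)_{i<n}$ and $(q_i)_{i<n}$ in $D$ with $A(p_i)\cap l=A(q_i)\cap l$
and $B(p_i)\cap l=B(q_i)\cap l$ for all $i$. Each set
$A(p_i\cup q_i)\cap B(p_i\cup q_i)$ is finite. Its part below $l$ is
$A(p_i)\cap B(p_i)\cap l$, on which $s$ vanishes. So an extension of $s$ by enough
zeros forces every $p_i\cup q_i$ to be coherent, a contradiction.
\end{proof}

\subsection{Iteration}
Add a Cohen real to a model of GCH and take the result as the ground model. Fix the gap
of Lemma \ref{cohen}, and let $\bS$ be the finite support product of countably many
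copies of $\bR$. By the $\Delta$-system lemma $\bS$ is c.c.c. Every finite power of
$\bS$ is isomorphic to $\bS$. We shall preserve the statement
\begin{itemize}
\item[$(\dagger)$] $\bS$ is c.c.c.\ and $(a_\alpha,b_\alpha)_{\alpha<\om_1}$ is a gap.
\end{itemize}
Call a c.c.c.\ poset \emph{safe} if it forces $(\dagger)$.

\begin{lemma}\label{safe}
Assume $(\dagger)$. A poset $\bQ$ is safe provided that
\begin{enumerate}
\item $\bS\times\bQ$ is c.c.c., and
\item for every sequence $(q_\alpha)_{\alpha\in T}$ in $\bQ$, with $T\su\om_1$
uncountable, there are $\alpha,\beta\in T$ such that $q_\alpha,q_\beta$ are compatible
and $a_\alpha\cap b_\beta\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (1), $\bQ$ is c.c.c.\ and forces $\bS$ to be c.c.c. Suppose $q$ forces that $\dot I$
is uncountable and coherent. For uncountably many $\alpha$ some $q_\alpha\le q$ forces
$\alpha\in\dot I$, and these conditions violate (2). Now use Fact \ref{gap}.
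\end{proof}

\begin{lemma}\label{safeARS}
Assume \textup{CH} and $(\dagger)$. Let $G_0,\dots,G_{m-1}$ be open graphs on $2^\om$,
and let $X$ be a clique of their union. There is a safe poset of size at most
$\aleph_1$ which forces that $X$ is a countable union of homogeneous sets.
\end{lemma}

\begin{proof}
Being a clique, $X$ is good in every extension. Lemma \ref{preassign} gives $g:X\to m$
such that $\bS$ forces $g$ to be good. Let $\bQ=\bQ(g,H)$. This poset is the same in
every extension, so by Lemma \ref{ccc} it is forced by $\bS$ to be c.c.c. This gives
clause (1) of Lemma \ref{safe}.

Since $\bS$ preserves $\om_1$, the set $g$ is also good in the present model. Given
$(q_\alpha)_{\alpha\in T}$, take $I,J\su T$ from Lemma \ref{ccc}. By Fact \ref{gap} there
are $\alpha\in I$ and $\beta\in J$ with $a_\alpha\cap b_\beta\ne\emptyset$. This gives
clause (2).
\end{proof}

\begin{lemma}\label{limit}
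Let $(\bP_\gamma)_{\gamma\le\delta}$ be a finite support iteration, with $\delta$ a
limit ordinal. If $\bP_\gamma$ is safe for all $\gamma<\delta$, then so is $\bP_\delta$.
\end{lemma}

\begin{proof}
Given uncountably many conditions in $\bS\times\bP_\delta$, we may assume that their
supports form a $\Delta$-system with root contained in some $\gamma<\delta$. Two of
them have compatible restrictions to $\bS\times\bP_\gamma$, and these two are
compatible. So $\bS\times\bP_\delta$ is c.c.c.

If $\delta$ has uncountable cofinality, a set separating the gap would appear at an
earlier stage. If $\delta$ has countable cofinality, an uncountable coherent set in
$V_\delta$ would have an uncountable subset in an earlier $V_\gamma$. Both are
impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Build a finite support iteration of length $\om_2$ of safe posets of size at most
$\aleph_1$. By Lemma \ref{limit}, $(\dagger)$ holds at all stages and in the final
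model. CH holds at all stages before $\om_2$. Since $2^{\aleph_1}=\aleph_2$, the usual
bookkeeping presents each of the following objects of the final model at some stage
$\gamma$ such that the object belongs to $V_\gamma$.
\begin{itemize}
\item A finite list of open graphs on $2^\om$ with a clique of their union of size
$\aleph_1$. In this case we force with the poset of Lemma \ref{safeARS}.
\item A poset with underlying set $\om_1$. In this case we force with it if it is safe
in $V_\gamma$, and otherwise we do nothing.
\end{itemize}
The first clause yields $\ARS$. Suppose that a poset $\bQ$ on $\om_1$ is Knaster in the
final model. There it satisfies (1) of Lemma \ref{safe}, since the product of a Knaster
poset with a c.c.c.\ poset is c.c.c. It satisfies (2) as well, since no uncountable set
is coherent. Both properties pass down to each $V_\gamma$ that contains $\bQ$, so $\bQ$
is safe there. If we present $\bQ$ together with a given family of $\aleph_1$ dense
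sets, the second clause adds a filter meeting them all. As usual, posets of size
$\aleph_1$ suffice to obtain $\mathrm{MA}_{\aleph_1}$ for Knaster posets.

In the final model $\bR$ is c.c.c.\ and contains all singletons. So some condition
forces the union of the generic filter to be uncountable. That union is coherent, so
the gap is separated in a c.c.c.\ extension.

Finally, let $X=\{(a_\alpha,b_\alpha):\alpha<\om_1\}\su\mathcal P(\om)^2$. Declare
$(a,b)$ and $(a',b')$ in $X$ adjacent if $(a\cap b')\cup(a'\cap b)\ne\emptyset$. This is
an open graph on $X$. Since there is no uncountable coherent set, $X$ is uncountable
and has no uncountable independent subset. An uncountable clique would give
uncountably many pairwise incompatible singletons in $\bR$. So $\SOCA$ fails.
\end{proof}

\section{Concluding remarks and open problems}

Although $\ARS$ leaves $2^{\aleph_1}$ undetermined, it does imply that the club filter
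on $\om_1$ has a base of size at most $2^{\aleph_0}$. This observation is probably
known. Fix distinct $r_\alpha\in[0,1]$ for $\alpha<\om_1$. Given a club $D$, choose an
injective $f:\om_1\to D$ with $f(\alpha)>\alpha$. By $\ARS$, countably many monotone
functions $h_n:[0,1]\to[0,1]$ cover the map $r_\alpha\mapsto r_{f(\alpha)}$. Consider
the limit ordinals $\delta$ such that $\alpha<\delta$ and $h_n(r_\alpha)=r_\beta$ imply
$\beta<\delta$. They form a club contained in $D$, and this club depends only on
$(h_n)_{n\in\om}$. Thus a proof of Theorem \ref{A} for all models of CH cannot use
c.c.c.\ forcing alone.

Our construction of preassignments needs CH at every intermediate stage, which keeps
the continuum at $\aleph_2$. Once $\OCAT$ is dropped, Moore's theorem \cite{M02} no
longer forces this value.

\begin{problem}
Is $\ARS$ consistent with $\aleph_2<2^{\aleph_0}<2^{\aleph_1}$?
\end{problem}

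The counterexample to $\SOCA$ in Theorem \ref{B} is a gap that a c.c.c.\ forcing can
separate, and no such gap exists under $\mathrm{MA}_{\aleph_1}$. A different example
would be needed for a negative answer to the following.

\begin{problem}
Does $\ARS+\mathrm{MA}_{\aleph_1}$ imply $\SOCA$?
\end{problem}

\end{document}
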